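\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Weyl Law for Schr\"odinger Operators on Noncompact Manifolds by Averaged Dirichlet--Neumann Bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Yan proved the classical and the semiclassical Weyl law for Schr\"odinger operators on manifolds of bounded geometry, for confining potentials subject to a doubling condition and an integral oscillation condition. We give a short variational proof of their theorem. For the integrated counting function, Dirichlet--Neumann bracketing needs no partition of the manifold: one can average over all geodesic balls of a given radius. This yields a single non-asymptotic estimate, and both laws follow from it by rescaling. The only asymptotic input is Weyl's law for a Euclidean ball. No heat kernel and no Karamata-type theorem is used.
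\end{abstract}

\section{Introduction}

The study of eigenvalue asymptotics goes back to Weyl's work \cite{W} on bounded Euclidean domains. We will need only the case of a ball; see \cite[Ch.~VI, \S4]{CH} or \cite[Ch.~3]{FLW}. Write $\omega_n$ for the volume of the unit ball of $\R^n$, and put $c_n=(2\pi)^{-n}\omega_n$.

\begin{thm}[Weyl's law for the ball]\label{ball}
Let $\N_D(E)$ and $\N_N(E)$ be the numbers of Dirichlet and Neumann eigenvalues below $E$ of the unit ball of $\R^n$. Then
\[
\N_D(E)\sim \N_N(E)\sim c_n\omega_nE^{n/2},\qquad E\to\infty.
\]
\end{thm}

For a Schr\"odinger operator $\Delta+V$ on a noncompact space, the region $\{V\le\la\}$ grows with the energy $\la$, so local errors must be controlled uniformly. On $\R^n$ this was done by Rozenbljum \cite{Ro}. Dai and Yan \cite{DY} treated all manifolds of bounded geometry, and they required the oscillation of $V$ to be small only in an integral sense. Their proof combines a heat kernel parametrix with two extensions of Karamata's Tauberian theorem.

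Two later papers are closely related. Braverman \cite{Br} obtained the semiclassical law for smooth confining potentials on any complete manifold, by reduction to the compact case. Braverman, Dai and Yan \cite{BDY} found a criterion for the classical law that assumes neither bounded geometry nor doubling. It is stated for continuous potentials, in terms of their pointwise oscillation.

In this paper we deduce the full Weyl law of \cite{DY} from Theorem~\ref{ball}, using little more than Fubini's theorem and Bessel's inequality.

\subsection{Notations and Assumptions}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n$, and $\Delta\ge0$ is its Laplacian. We write $dx$, $dy$ and $|\cdot|$ for the Riemannian measure, and $B_r(x)$, $S_r(x)$ for geodesic balls and spheres. All functions are real.

\begin{defn}
$(M,g)$ has bounded geometry if its injectivity radius is at least some $\tau_0>0$, and the curvature tensor and its first covariant derivative are bounded.
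\end{defn}

We call $V\in L^\infty_{\rm loc}(M)$ \emph{confining} if, for every $L$, we have $V\ge L$ almost everywhere outside some compact set. Such a $V$ is essentially bounded below. For $\hbar>0$ the operator $\hbar^2\Delta+V$ is essentially self-adjoint on $C_c^\infty(M)$ (see \cite{BMS}). Its form domain consists of the $u\in H^1(M)$ with $\int|V|u^2<\infty$, and its spectrum is discrete by Rellich's theorem.

Let $\N_\hbar(\la)$ and $\N_\hbar(I)$ count its eigenvalues in $(-\infty,\la)$ and in $I$, with multiplicity, and let $\N=\N_1$. Put
\[
\Omega_\la=\{V\le\la\},\qquad \sigma(\la)=|\Omega_\la|,\qquad
\Phi(\la)=c_n\int_M(\la-V)_+^{n/2}\,dx .
\]
We measure the oscillation of $V$ by
\begin{equation}\label{Theta}
\Theta(\la,r)=r^{-n}\int_{\Omega_\la}\int_{B_r(x)}|V(x)-V(y)|\,dy\,dx .
\end{equation}
The classes of potentials considered in \cite{DY} are the following.

\begin{defn}\label{classes}
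Let $\beta\in[0,\frac12]$. Let $V$ be confining and satisfy the doubling condition
\begin{equation}\label{double}
\sigma(2\la)\le C_V\,\sigma(\la)\qquad\text{for all large }\la .
\end{equation}
\begin{enumerate}[(1)]
\item We write $V\in\mO_\beta$ if, for all large $\la$ and all $0<r\le\mu(\la)\la^{-1/2}$,
\begin{equation}\label{Obeta}
\int_{\Omega_\la}\int_{S_r(x)}|V(x)-V(y)|\,\mathrm{dvol}_{S_r(x)}(y)\,dx
\le\eta(\la^{-1})\,r^{n+2\beta-1}\la^{1+\beta}\sigma(\la).
\end{equation}
Here $\eta,\mu\ge0$ are continuous increasing functions with $\eta(0)=0$, $\mu(\la)\le\tau_0\la^{1/2}$, and $\mu(\la)\to\infty$ as $\la\to\infty$.
\item We write $V\in\mR_\beta$ if, whenever $d(x,y)<\tau_0$,
\begin{equation}\label{Rbeta}
|V(x)-V(y)|\le d(x,y)^{2\beta}\max\{|V(x)|^{1+\beta},1\}\,v(V(x)).
\end{equation}
Here $v:\R\to(0,\infty)$ is continuous and decreases to $0$ at $+\infty$.
\end{enumerate}
\end{defn}

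The geometry will enter only through the next property.

\begin{defn}
Let $R>0$, $\ka>1$ and $\B=\{z\in\R^n:|z|<R\}$. We call $M$ $(R,\ka)$-Euclidean if, for every $x\in M$, normal coordinates at $x$ identify $B_R(x)$ diffeomorphically with $\B$, and if on $\B$
\begin{equation}\label{flat}
\ka^{-1}\le J\le\ka,\qquad \ka^{-1}\,\mathrm{Id}\le J\,(g^{ij})\le\ka\,\mathrm{Id},
\qquad\text{where } J=\sqrt{\det(g_{ij})}.
\end{equation}
\end{defn}

In other words, on each ball of radius $R$, integrals of nonnegative functions and Dirichlet integrals agree with their Euclidean counterparts up to a factor $\ka$.

\subsection{Main Results}

We first prove an estimate for one operator at one energy. It involves no limit, and it assumes neither doubling nor regularity of $V$.

\begin{thm}\label{key}
For every $\ep>0$ there are $R>0$, $\ka>1$ and $C>0$, depending only on $n$ and $\ep$, with the following property. If $M$ is $(R,\ka)$-Euclidean and $V\ge0$ is confining, then
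\[
|\N(1)-\Phi(1)|\le\ep\,\sigma(2)+C\,\Theta(2,R).
\]
\end{thm}

Applying it to rescaled metrics and potentials gives the theorem of Dai and Yan.

\begin{thm}[Weyl's law, {\cite[Theorem 1.10]{DY}}]\label{main}
Let $M$ have bounded geometry.
\begin{enumerate}[(1)]
\item If $V\in\mO_\beta$ or $V\in\mR_\beta$ for some $\beta\in[0,\frac12]$, then
\[
\N(\la)\sim(2\pi)^{-n}\omega_n\int_M(\la-V)_+^{n/2}\,dx,\qquad\la\to\infty .
\]
\item If $V$ is confining and $I$ is a bounded open interval, then
\[
\lim_{\hbar\to0}\hbar^n\N_\hbar(I)=(2\pi)^{-n}\big|\{(x,\xi)\in T^*M:|\xi|^2+V(x)\in I\}\big| .
\]
When the right-hand side is zero, $\N_\hbar(I)=0$ for every $\hbar$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{DY}, part (2) is stated for $V\in\mO_\beta$ or $\mR_\beta$ with $\beta>0$. The proof below does not need this restriction. Neither part uses the bound on the derivative of the curvature.
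\end{rem}

\subsection{Main ideas and outline of the proof}

Classical bracketing cuts the space into disjoint cells and adds up dimensions of subspaces. We use all the balls $B_R(x)$, $x\in M$, at once. Since $y\in B_R(x)$ if and only if $x\in B_R(y)$, they cover $M$ with almost constant multiplicity.

Dimensions do not add up over overlapping balls, so we work with
\begin{equation}\label{riesz}
S(\la)=\sum_j(\la-\la_j)_+=\int_{-\infty}^\la\N(t)\,dt,
\end{equation}
where the $\la_j$ are the eigenvalues of $\Delta+V$. This is a sum of values of a quadratic form, and such sums can be averaged over $x$. Testing with the Dirichlet modes of each ball bounds $S$ from below. Expanding the eigenfunctions of $\Delta+V$ in the Neumann modes of each ball bounds $S$ from above.

In both bounds we replace $V$ on $B_R(x)$ by the constant $V(x)$. Only finitely many modes of one fixed Euclidean ball matter, and these are bounded functions. The replacement therefore costs only the $L^1$ norm of $V-V(x)$, which is why an integral oscillation condition suffices.

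The proof has two steps.
\begin{enumerate}[(1)]
\item In \S\ref{bracket} we prove the two bounds on $S$, and a difference quotient gives Theorem~\ref{key}.
\item In \S\ref{weyl} we rescale and obtain Theorem~\ref{main}.
\end{enumerate}
Appendix~\ref{heat}, which is not needed for the proof, recovers the heat trace asymptotics of \cite{DY} as a consequence.

\subsection{Earlier Methods vs.\ Averaged Bracketing}

In \cite[\S1.5]{DY}, two obstacles to bracketing on manifolds are identified: there is no natural partition, and the Neumann problems on the cells are hard to control uniformly. The paper \cite{BDY} overcomes them by constructing a suitable partition, estimating heat kernels on its cells, and applying a quantitative Tauberian theorem. Averaging avoids both obstacles, since there is no partition and the only boundary value problems are posed on a Euclidean ball. We do not recover the results of \cite{BDY} without doubling.

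The ingredients have well-known precedents. Averaging over the position of a cell is the sliding method used for Coulomb systems by Conlon, Lieb and Yau \cite{CLY} and by Graf and Schenker \cite{GS}. Our Dirichlet bound is an instance of the averaged variational principle of Harrell and Stubbe; see \cite[\S2]{EHIS}. Treating $S$ before $\N$ is customary in coherent state proofs of the Euclidean semiclassical law; see \cite[Ch.~12]{LL} and Frank \cite{F}, whose argument is the closest to ours in outline. In \cite{F} the error in the upper bound is controlled by the Lieb--Thirring inequality. Here we use a splitting into low and high modes, a standard device (compare \cite{Ru}). The passage from $S$ to $\N$ by monotonicity is also standard.

\section{Averaged Dirichlet--Neumann Bracketing}\label{bracket}

In this section $M$ is $(R,\ka)$-Euclidean with $\ka\le2$, and $V\ge0$ is confining. We abbreviate $\Theta=\Theta(2,R)$. The letter $C$ denotes constants that depend \textbf{only on $n$ and $R$}.

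Let $(u_j)$ be an orthonormal basis of $L^2(M)$ with $(\Delta+V)u_j=\la_ju_j$, and let
\[
q(u)=\int_M(|\nabla u|^2+Vu^2)\,dy .
\]
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$. On $\B$ we write $dz$ for Lebesgue measure and $\partial$ for the Euclidean gradient.

For $f\ge0$, Fubini's theorem gives $\int_M\int_{B_R(x)}f\,dy\,dx=\int_Mf(y)|B_R(y)|\,dy$. Hence, by \eqref{flat},
\begin{equation}\label{avg}
\ka^{-1}\int_Mf\,dy\le\frac1{|\B|}\int_M\int_{B_R(x)}f\,dy\,dx\le\ka\int_Mf\,dy .
\end{equation}

Let $(\phi_k)$ and $(\psi_k)$ be orthonormal bases of $L^2(\B,dz)$ consisting of Dirichlet and Neumann eigenfunctions of the Euclidean Laplacian, with eigenvalues $\la_k^D$ and $\la_k^N$. Each of these functions is smooth on $\overline\B$, hence bounded. Set
\[
s_D(t)=\frac1{|\B|}\sum_k(t-\la_k^D)_+,\qquad s_N(t)=\frac1{|\B|}\sum_k(t-\la_k^N)_+ .
\]
Both functions vanish for $t\le0$.

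Below we fix $x$ and identify $B_R(x)$ with $\B$ by any choice of normal coordinates. The inequalities that we then integrate over $x$ do not involve this choice.

\subsection{The Dirichlet bound}

\begin{prop}\label{propD}
For $0<\la\le2$,
\[
\ka\,S(\ka^2\la)\ge\int_Ms_D(\la-V)\,dx-C\Theta .
\]
\end{prop}

\begin{proof}
Fix $x\in\Omega_\la$, and put $\theta(x)=\int_{B_R(x)}|V(y)-V(x)|\,dy$. Consider the indices $k$ with $\la_k^D<\la-V(x)$. They satisfy $\la_k^D<2$, so there are at most $C$ of them, and $|\phi_k|\le C$.

Extended by zero, $\phi_k$ lies in the form domain of $\Delta+V$. By \eqref{flat}, we have $\|\phi_k\|^2\ge\ka^{-1}$ and
\[
q(\phi_k)\le\ka\int_\B(|\partial\phi_k|^2+V\phi_k^2)\,dz\le\ka\big(\la_k^D+V(x)+C\theta(x)\big).
\]
Expanding $\phi_k$ in the basis $(u_j)$, we get
\begin{align*}
\ka\big(\la-V(x)-\la_k^D-C\theta(x)\big)&\le\ka^2\la\|\phi_k\|^2-q(\phi_k)\\
&\le\sum_j(\ka^2\la-\la_j)_+\langle u_j,\phi_k\rangle^2 .
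\end{align*}
Bessel's inequality in $L^2(\B,dz)$ gives
\[
\sum_k\langle u_j,\phi_k\rangle^2\le\int_\B(Ju_j)^2\,dz\le\ka\int_{B_R(x)}u_j^2\,dy .
\]
Summing over the chosen $k$ and dividing by $\ka|\B|$, we find
\[
s_D(\la-V(x))-C\theta(x)\le\sum_j(\ka^2\la-\la_j)_+\,\frac1{|\B|}\int_{B_R(x)}u_j^2\,dy .
\]
Integrate over $x\in\Omega_\la$. By \eqref{avg}, the right-hand side contributes at most $\ka S(\ka^2\la)$. On the left, $s_D(\la-V)$ vanishes outside $\Omega_\la$, and $\int_{\Omega_\la}\theta\,dx\le R^n\Theta$.
\end{proof}

\subsection{The Neumann bound}

We begin with an inequality on the Euclidean ball.

\begin{lem}\label{freeze}
Let $U:\B\to[0,2]$ be measurable and let $a\in[0,2]$. For $w\in H^1(\B)$ put $w_k=\int_\B w\psi_k\,dz$. Then
\[
\int_\B(Uw^2-|\partial w|^2)\,dz\le\sum_{\la_k^N<6}\Big((a-\la_k^N)_++C\int_\B|U-a|\,dz\Big)w_k^2 .
\]
\end{lem}

\begin{proof}
Write $w=w'+w''$, where $w'=\sum_{\la_k^N<6}w_k\psi_k$. By Cauchy--Schwarz, $\sup|w'|^2\le C\sum_{\la_k^N<6}w_k^2$. Since $w^2\le2|w'|^2+2|w''|^2$ and $|U-a|\le2$,
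\[
\int_\B(U-a)w^2\,dz\le C\int_\B|U-a|\,dz\sum_{\la_k^N<6}w_k^2+4\sum_{\la_k^N\ge6}w_k^2 .
\]
Add the identity $\int_\B(aw^2-|\partial w|^2)\,dz=\sum_k(a-\la_k^N)w_k^2$. The terms with $\la_k^N\ge6$ then have coefficient $a+4-\la_k^N\le0$, and we drop them.
\end{proof}

\begin{prop}\label{propN}
For $0<\la\le2$,
\[
\ka\,S(\ka^{-4}\la)\le\int_Ms_N(\la-V)\,dx+C\Theta .
\]
\end{prop}

\begin{proof}
Let $U=(\la-V)_+$, so that $0\le U\le2$ and $s_N(U)=s_N(\la-V)$. For $x\in M$ put
\[
E_j(x)=\ka^{-1}\la\int_{B_R(x)}u_j^2\,dy-\ka\int_{B_R(x)}(|\nabla u_j|^2+Vu_j^2)\,dy .
\]
By \eqref{flat} and $\la-V\le U$, we have $E_j(x)\le\int_\B(Uu_j^2-|\partial u_j|^2)\,dz$. We bound this by Lemma~\ref{freeze}, with $w=u_j$ and $a=U(x)$. For each $k$, Bessel's inequality in $L^2(M)$, applied to $J^{-1}\psi_k$ extended by zero, gives
\[
\sum_j\Big(\int_\B u_j\psi_k\,dz\Big)^2\le\|J^{-1}\psi_k\|^2=\int_\B J^{-1}\psi_k^2\,dz\le\ka .
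\]
Summing over the finitely many $j$ with $\la_j<\ka^{-4}\la$, we therefore get
\begin{equation}\label{localN}
\frac1{|\B|}\sum_{\la_j<\ka^{-4}\la}E_j(x)\le\ka\,s_N(\la-V(x))+C\int_{B_R(x)}|U(y)-U(x)|\,dy .
\end{equation}

Now integrate over $x\in M$. By \eqref{avg},
\[
\frac1{|\B|}\int_ME_j\,dx\ge\ka^{-2}\la-\ka^2q(u_j)=\ka^2(\ka^{-4}\la-\la_j),
\]
so the left-hand side of \eqref{localN} contributes at least $\ka^2S(\ka^{-4}\la)$. For the last term, note that
\[
|U(y)-U(x)|\le\big(\chi_{\Omega_2}(x)+\chi_{\Omega_2}(y)\big)\,|V(y)-V(x)| .
\]
By symmetry in $x$ and $y$, the integral of the right-hand side over $\{d(x,y)<R\}$ is $2R^n\Theta$. Dividing by $\ka$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

Let $0<\delta\le\frac12$ and $\ka^4\le\frac43$. Since $\N$ is increasing, \eqref{riesz} gives
\[
\frac{S(1)-S(1-\delta)}\delta\le\N(1)\le\frac{S(1+\delta)-S(1)}\delta .
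\]
Bound $S(1)$ by Proposition~\ref{propD} with $\la=\ka^{-2}$, and bound $S(1\pm\delta)$ by Proposition~\ref{propN} with $\la=\ka^4(1\pm\delta)\le2$. The result is
\begin{equation}\label{sandwich}
\int_MG_-(V)\,dx-\frac{C\Theta}\delta\le\N(1)\le\int_MG_+(V)\,dx+\frac{C\Theta}\delta,
\end{equation}
where
\[
G_\pm(t)=\pm\frac{s_N\big(\ka^4(1\pm\delta)-t\big)-s_D(\ka^{-2}-t)}{\ka\delta}.
\]
The functions $G_\pm$ depend only on $n,\delta,R,\ka$, and they vanish for $t\ge2$. It therefore suffices to choose $\delta,R,\ka$ so that
\begin{equation}\label{goal}
|G_\pm(t)-c_n(1-t)_+^{n/2}|\le\ep\qquad\text{for }0\le t\le2 .
\end{equation}

For $\sharp\in\{D,N\}$, scaling to the unit ball and Theorem~\ref{ball} give
\[
s_\sharp(t)=\int_0^{t_+}\frac{\N_\sharp(R^2\tau)}{\omega_nR^n}\,d\tau\ \longrightarrow\ \int_0^{t_+}c_n\tau^{n/2}\,d\tau,\qquad R\to\infty .
\]
The convergence is uniform for $t\le2$ by dominated convergence, since the integrand is at most its value at $\tau=2$. Hence, as $R\to\infty$ and $\ka\to1$ with $\delta$ fixed, $G_\pm(t)$ tends uniformly on $[0,2]$ to the mean value of $c_n\tau_+^{n/2}$ over the interval with endpoints $1-t$ and $1-t\pm\delta$.

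Fix $\delta$ so small that these mean values are within $\ep/2$ of $c_n(1-t)_+^{n/2}$ for all $t\in[0,2]$. Then \eqref{goal} holds for $R$ large and $\ka$ close to $1$. All these choices depend only on $n$ and $\ep$, and \eqref{sandwich} proves the theorem. \qed

\section{Weyl's Law}\label{weyl}

From now on $M$ has bounded geometry and $V$ is confining. Fix $m>0$ with $V\ge-m$ almost everywhere.

\subsection{Rescaling}

Let $K>0$ bound the absolute value of the sectional curvature. We use Rauch's comparison theorem \cite[Ch.~1]{CE} in the following form. In normal coordinates at any point, for $|z|<\min\{\tau_0,\pi/\sqrt K\}$,
\begin{equation}\label{rauch}
\Big(\frac{\sin\rho}\rho\Big)^2\mathrm{Id}\le(g_{ij}(z))\le\Big(\frac{\sinh\rho}\rho\Big)^2\mathrm{Id},\qquad\rho=\sqrt K\,|z| .
\end{equation}
In its own normal coordinates, the metric $h^{-2}g$ has coefficients $g_{ij}(hz)$. So for any $R>0$ and $\ka>1$, the manifold $(M,h^{-2}g)$ is $(R,\ka)$-Euclidean once $h$ is small enough.

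\begin{cor}\label{scaled}
For every $\ep>0$ there are $R,C,h_0>0$ such that the following holds. If $\Lambda:=\la+m>0$ and $h:=\hbar\Lambda^{-1/2}\le h_0$, then
\begin{equation}\label{master}
|\hbar^n\N_\hbar(\la)-\Phi(\la)|\le\Lambda^{n/2}\Big(\ep\,\sigma(2\Lambda)+C\Lambda^{-1}\Theta(2\Lambda,Rh)\Big).
\end{equation}
\end{cor}

\begin{proof}
Apply Theorem~\ref{key} to $\tilde g=h^{-2}g$ and $\tilde V=(V+m)/\Lambda$. We have $\Delta_{\tilde g}+\tilde V=\Lambda^{-1}(\hbar^2\Delta+V+m)$ and $\{\tilde V\le2\}\subset\Omega_{2\Lambda}$, and volumes are multiplied by $h^{-n}$. Thus
\begin{align*}
\tilde\N(1)&=\N_\hbar(\la),&\tilde\sigma(2)&\le h^{-n}\sigma(2\Lambda),\\
\tilde\Phi(1)&=\hbar^{-n}\Phi(\la),&\tilde\Theta(2,R)&\le h^{-n}\Lambda^{-1}\Theta(2\Lambda,Rh).
\end{align*}
Multiplying by $\hbar^n=h^n\Lambda^{n/2}$ gives \eqref{master}.
\end{proof}

\subsection{The oscillation conditions}

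\begin{lem}\label{osc}
If $V\in\mO_\beta$ or $V\in\mR_\beta$, then for every fixed $A>0$,
\[
\sup_{0<r\le A\la^{-1/2}}\Theta(\la,r)=o\big(\la\,\sigma(\la)\big),\qquad\la\to\infty .
\]
\end{lem}

\begin{proof}
Let $\la$ be large and $r\le A\la^{-1/2}$. If $V\in\mO_\beta$, then $A\le\mu(\la)$, and integrating \eqref{Obeta} over the radius gives
\[
\Theta(\la,r)\le\eta(\la^{-1})\,r^{2\beta}\la^{1+\beta}\sigma(\la)\le A^{2\beta}\eta(\la^{-1})\,\la\,\sigma(\la).
\]
If $V\in\mR_\beta$, we use \eqref{Rbeta} and the bound $|B_r(x)|\le2\omega_nr^n$, which follows from \eqref{rauch} for small $r$. This gives
\[
\Theta(\la,r)\le2\omega_nA^{2\beta}\la^{-\beta}\sigma(\la)\sup_{-m\le t\le\la}\big(\max\{|t|^{1+\beta},1\}\,v(t)\big).
\]
The supremum is $o(\la^{1+\beta})$, because $v$ is continuous and tends to $0$ at $+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Part (1).} Let $\la$ be large and $\Lambda=\la+m\le2\la$. By \eqref{double}, and since $\la-V\ge\la/2$ on $\Omega_{\la/2}$,
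\[
\Lambda^{n/2}\sigma(2\Lambda)\le(2\la)^{n/2}C_V^3\,\sigma(\la/2)\le C_1\Phi(\la),\qquad C_1=2^nC_V^3/c_n .
\]
Fix $\ep>0$ and let $\hbar\le1$. In Corollary~\ref{scaled} we then have $h\le\Lambda^{-1/2}$, so \eqref{master} applies for all large $\la$. Lemma~\ref{osc} with $A=\sqrt2\,R$ shows that $\Lambda^{-1}\Theta(2\Lambda,Rh)=o(\sigma(2\Lambda))$, uniformly in $\hbar$. So the right-hand side of \eqref{master} is at most $C_1(\ep+o(1))\Phi(\la)$. As $\ep$ is arbitrary,
\begin{equation}\label{classical}
\lim_{\la\to\infty}\frac{\hbar^n\N_\hbar(\la)}{\Phi(\la)}=1\qquad\text{uniformly in }\hbar\in(0,1].
\end{equation}
The case $\hbar=1$ is part (1).

\medskip\noindent
\emph{Part (2).} Fix $\la>-m$. Up to a null set, $\Omega_{2\Lambda}$ lies in a compact set, and $V$ is essentially bounded on a neighborhood of that set. Lebesgue's differentiation theorem and dominated convergence in \eqref{Theta} therefore give $\Theta(2\Lambda,r)\to0$ as $r\to0$. Letting $\hbar\to0$ and then $\ep\to0$ in \eqref{master}, we obtain
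\begin{equation}\label{semiclassical}
\lim_{\hbar\to0}\hbar^n\N_\hbar(\la)=\Phi(\la).
\end{equation}
This also holds for $\la\le-m$, where both sides vanish.

Let $I=(a,b)$. For $a<a'<b$,
\[
\N_\hbar(b)-\N_\hbar(a')\le\N_\hbar(I)\le\N_\hbar(b)-\N_\hbar(a).
\]
Since $\Phi$ is continuous, \eqref{semiclassical} gives $\hbar^n\N_\hbar(I)\to\Phi(b)-\Phi(a)$. Integration over the fibers of $T^*M$ shows that
\[
\Phi(b)-\Phi(a)=(2\pi)^{-n}\big|\{(x,\xi):a<|\xi|^2+V(x)<b\}\big| .
\]
If this is zero, then $V\ge b$ almost everywhere, and so $\N_\hbar(I)=0$. \qed

\appendix
\section{Heat Trace Asymptotics}\label{heat}

In \cite{DY}, Weyl's law is deduced from the following formula. Here the implication runs the other way.

\begin{cor}[{\cite[Theorem 1.9]{DY}}]
Let $M$ have bounded geometry, and let $V\in\mO_\beta$ or $V\in\mR_\beta$. Then
\[
\Tr e^{-t(\hbar^2\Delta+V)}\sim(4\pi t\hbar^2)^{-n/2}\int_Me^{-tV}\,dx,
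\]
both as $t\to0$ with $\hbar=1$, and as $\hbar\to0$ with $t>0$ fixed.
\end{cor}

\begin{proof}
By Fubini's theorem and the identity $c_n\Gamma(\frac n2+1)=(4\pi)^{-n/2}$,
\begin{align*}
\hbar^n\Tr e^{-t(\hbar^2\Delta+V)}&=t\int_{-m}^\infty e^{-t\la}\,\hbar^n\N_\hbar(\la)\,d\la,\\
(4\pi t)^{-n/2}\int_Me^{-tV}\,dx&=t\int_{-m}^\infty e^{-t\la}\,\Phi(\la)\,d\la .
\end{align*}
By \eqref{double}, $\Phi$ grows at most polynomially. By \eqref{classical} and monotonicity, there is $\la_*$ such that $\hbar^n\N_\hbar(\la)\le2\Phi(\max\{\la,\la_*\})$ for all $\la$ and all $\hbar\le1$. So both expressions are finite, and the case $\hbar\to0$ follows from \eqref{semiclassical} by dominated convergence.

As $t\to0$ with $\hbar=1$, the second expression tends to infinity, while any bounded range of $\la$ contributes $O(t)$ to each. This case therefore follows from $\N\sim\Phi$.
\end{proof}

\begin{thebibliography}{99}

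\bibitem{Br} M. Braverman, \emph{The semi-classical Weyl law on complete manifolds}, arXiv:2505.12157 (2025).

\bibitem{BDY} M. Braverman, X. Dai and J. Yan, \emph{The classical Weyl law for Schr\"odinger operators on complete Riemannian manifolds}, arXiv:2605.07200 (2026).

\bibitem{BMS} M. Braverman, O. Milatovic and M. Shubin, \emph{Essential self-adjointness of Schr\"odinger-type operators on manifolds}, Russian Math. Surveys \textbf{57} (2002), 641--692.

\bibitem{CE} J. Cheeger and D. G. Ebin, \emph{Comparison Theorems in Riemannian Geometry}, North-Holland, 1975.

\bibitem{CLY} J. G. Conlon, E. H. Lieb and H.-T. Yau, \emph{The $N^{7/5}$ law for charged bosons}, Comm. Math. Phys. \textbf{116} (1988), 417--448.

\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol.~I, Interscience, 1953.

\bibitem{DY} X. Dai and J. Yan, \emph{Weyl law for Schr\"odinger operators on noncompact manifolds, heat kernel, and Karamata--Hardy--Littlewood theorem}, arXiv:2504.15551 (2025).

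\bibitem{EHIS} A. El Soufi, E. M. Harrell, S. Ilias and J. Stubbe, \emph{On sums of eigenvalues of elliptic operators on manifolds}, arXiv:1507.02632 (2015).

\bibitem{F} R. L. Frank, \emph{Weyl's law under minimal assumptions}, arXiv:2202.00323 (2022).

\bibitem{FLW} R. L. Frank, A. Laptev and T. Weidl, \emph{Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities}, Cambridge University Press, 2023.

\bibitem{GS} G. M. Graf and D. Schenker, \emph{On the molecular limit of Coulomb gases}, Comm. Math. Phys. \textbf{174} (1995), 215--227.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Ro} G. V. Rozenbljum, \emph{Asymptotic behavior of the eigenvalues of the Schr\"odinger operator}, Mat. Sb. (N.S.) \textbf{93(135)} (1974), 347--367.

\bibitem{Ru} M. Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. \textbf{160} (2011), 567--597.

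\bibitem{W} H. Weyl, \emph{\"Uber die asymptotische Verteilung der Eigenwerte}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1911), 110--117.

\end{thebibliography}

\end{document}
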